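\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\smallbox}{{\vrule height3pt width3pt depth0pt}}

\def\der{\partial}
\def\ra{\rightarrow}
\def\D{\Delta}
\def\e{\varepsilon}
\def\KK{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\CM{{\cal M}}
\def\CO{{\cal O}}
\def\CL{{\cal L}}
\def\bF{\overline{F}}
\def\bE{\overline{E}}
\def\ad{{\rm ad}\,}
\def\ord{{\rm ord}}
\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\gh{\mathfrak{h}}
\def\gs{\mathfrak{s}}

\begin{document}

\title{The Dixmier Partition and Functional Equations for Eigenfunctions of Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

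\maketitle

\begin{abstract}
If an element of the first Weyl algebra is of nilpotent (resp. semi-simple) type in the sense of Dixmier, then its eigenfunctions satisfy a differential (resp. difference) equation in the eigenvalue. We prove a converse for ordinary differential operators of rank at least two, of any order and over any differential field of characteristic zero with algebraically closed constants. Distinct generic eigenmodules are isomorphic only along integer shifts of a variable $\theta$, where $\theta$ or $\theta^2$ is a coordinate on the spectral curve. Eigenfunctions are differentially transcendental in the eigenvalue unless the operator is of nilpotent type. Apart from one case of rank four, which we exclude, eigenfunctions belonging to non-isomorphic eigenmodules are algebraically independent. For the Weyl algebra this refines the Dixmier partition and contains the known answers to Dixmier's Problems 3 and 6.
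\end{abstract}


\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic zero and $A_1=K\langle X,Y\,|\,YX-XY=1\rangle$ is the first Weyl algebra. For an element $u$ of an algebra, $C(u)$ is its centralizer and $N(u)$ consists of the elements annihilated by a power of $\ad u$. Dixmier, \cite{Dix}, divided $A_1\backslash K$ into five classes. The classes $\D_1$, $\D_2$ contain the elements of {\em nilpotent type}, those with $N(u)\neq C(u)$. The classes $\D_3$, $\D_4$ contain the elements of {\em semi-simple type}, those for which $\ad u$ has a nonzero eigenvalue. All other elements form $\D_5$. Dixmier's Problems 3 and 6 on semi-simple elements were settled in \cite{Jos} (see also \cite{Bav6}), and his Problem 5 on nilpotent elements by Bavula, \cite{Bav5}.

The partition has a meaning for the equation $u\psi=\lambda\psi$. Nilpotent type gives a linear differential equation for $\psi$ in $\lambda$, as for the Airy functions. Semi-simple type gives a linear difference equation in $\lambda$, as for the parabolic cylinder functions. The partition misses the recurrence $\nu\ra\nu+1$ for the Bessel functions, where $\lambda=\nu^2$. It also says nothing about nonlinear equations.

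{\bf Problem.} {\em Which functional equations in $\lambda$ can the eigenfunctions of an ordinary differential operator satisfy?}

We show that these three examples display all the possible mechanisms, up to one case of rank four. The proofs do not need polynomial coefficients.

Let $(F,\der)$ be a differential field with field of constants $K$, and let $u\in R:=F[\der]$ have order $n\geq 1$. By Amitsur, \cite{Ami}, the centralizer $C=C(u,R)$ is commutative and is a finitely generated $K[u]$-module. Its field of fractions $E$ is the function field of the {\em spectral curve} of $u$. The {\em rank} $r$ of $u$ is the greatest common divisor of the orders of the operators in $\bF[\der]$ that commute with $u$, where $\bF$ is the algebraic closure of $F$. The operators of rank one are the algebro-geometric ones. Their eigenfunctions are given by quadratures, see \cite{BEG}.

A {\em generic point} with values in a field $k\supseteq K$ is a $K$-embedding $\xi:E\ra k$. Its {\em eigenmodule} is the $R\otimes_Kk$-module
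$$M_\xi:=R\otimes_{C,\xi}k .$$
If $C=K[u]$, this is the module of the equation $u\psi=\lambda\psi$ with $\lambda=\xi(u)$. Generic points $\xi,\eta:E\ra k$ are called {\em contiguous} if $M_\xi\simeq M_\eta$.

\begin{theorem}\label{Main1}
{\sc (Classification of Contiguity Relations)}
Suppose that $r\geq 2$, or that $F$ is a finite extension of $K(X)$. Then exactly one of the following holds.
\begin{enumerate}
\item {\em (Nilpotent type)} $N(u)\neq C(u)$, and distinct generic points are never contiguous.
\item {\em (Linear type)} $N(u)=C(u)\subseteq K[\theta]$ and $E=K(\theta)$, where $\xi$ and $\eta$ are contiguous iff $\xi(\theta)-\eta(\theta)\in\Z$.
\item {\em (Quadratic type)} $N(u)=C(u)\subseteq K[\theta^2]$ and $E=K(\theta^2)$, where $\xi$ and $\eta$ are contiguous iff $\sqrt{\xi(\theta^2)}\pm\sqrt{\eta(\theta^2)}\in\Z$ for some choice of the sign.
\item {\em (Free type)} $N(u)=C(u)$, and distinct generic points are never contiguous.
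\end{enumerate}
\end{theorem}

Some hypothesis is needed: the operator $\der$ over $K(e^x,e^{\sqrt2x})$ admits two incommensurable shifts.

A generic point $\xi$ has a unique lift $\tilde\xi:E\ra k[[\e]]$ with $\tilde\xi(u)=\xi(u)+\e$. Let $\Omega\supseteq F$ be a differential field with field of constants $k$. An {\em eigenfunction at $\xi$} is a series $\psi=\sum_{j\geq0}\psi_j\e^j\in\Omega[[\e]]$ such that $\psi_0\neq0$ and $c\psi=\tilde\xi(c)\psi$ for all $c\in C$. In the analytic situation $\psi_j=\der_\lambda^j\psi(x,\lambda)/j!$, and $k$ may contain all meromorphic functions of $\lambda$. No normalization of $\psi$ is imposed.

For algebraically closed $F$, let $\gs(u)$ be the derived Lie algebra of the differential Galois group of $M_\xi$. It does not depend on $\xi$, up to extension of scalars.

\begin{theorem}\label{Main2}
{\sc (Algebraic Independence of Eigenfunctions)}
Let $F$ be algebraically closed and $r\geq2$. For $1\leq i\leq s$, let $\sum_j\psi_{ij}\e^j$ be an eigenfunction at $\xi_i$, where no two of the $\xi_i$ are contiguous. If $s>1$ and $r=4$, assume that $\gs(u)\neq\mathfrak{so}_4$.
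\begin{enumerate}
\item The elements $\psi_{10},\ldots,\psi_{s0}$ are algebraically independent over the field $kF$.
\item If $u$ is not of nilpotent type, then all the $\psi_{ij}$ $(1\leq i\leq s$, $j\geq0)$ are algebraically independent over $kF$.
\item If $u$ is of nilpotent type, then any $r^2+1$ coefficients of an eigenfunction are linearly dependent over $kF$. For every $u$, the constant terms of $r^2+1$ eigenfunctions at mutually contiguous points are linearly dependent over $kF$.
\end{enumerate}
\end{theorem}

The case $s=1$ has no exceptions. It is an analogue of H\"older's theorem on the Gamma function: {\em an eigenfunction of an operator of rank at least two satisfies an algebraic differential equation in $\lambda$ iff the operator is of nilpotent type.}

Contiguity relations for second order operators are the subject of the factorization method, \cite{IH}. Linear differential equations in $\lambda$ of a special form are the subject of the bispectral problem, \cite{DG}. For $u\in A_1$, the case of Theorem \ref{Main1} in which $\xi(u)-\eta(u)$ is a scalar goes back to \cite{Jos}. In general one has to deal with arbitrary algebraic correspondences on a curve of arbitrary genus, and this is the main difficulty.

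The method of deducing algebraic independence from simple Galois groups is due to Kolchin, \cite{Kol}, who applied it to Bessel functions. For a parameterized system whose Galois group is known to be simple, the alternative between isomonodromy and differential transcendence comes from \cite{Cas, CS}. Second order equations are treated in \cite{Dre}. Our computation of $\gs(u)$ is a direct application of the method of Gabber and Katz, \cite{Katz}. To our knowledge, neither theorem above was known for a general operator. We do not classify the elements of $\D_2$ and $\D_4$ up to automorphisms of $A_1$, and we say nothing about Dixmier's Problem 1.

In Section 2 the contiguity relations are organized into a group $G(u)$ of formal substitutions. In Section 3 we show that this group is abelian, then that it consists of shifts of an algebraic function $\theta$, and then that it is cyclic. This proves Theorem \ref{Main1}. Theorem \ref{Main2} is proved in Section 4. In Section 5 the results are applied to the Weyl algebra.


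\section{Eigenmodules and the Group $G(u)$}

Put $\CM:=R\otimes_CE$. We identify it with the set of fractions $bc^{-1}$, where $b\in R$ and $0\neq c\in C$. Then $M_\xi=\CM\otimes_{E,\xi}k$. Two elements of $C$ of the same order have proportional leading coefficients. Hence
\begin{equation}\label{degE}
[E:K(u)]=n/r_F ,
\end{equation}
where $r_F$ is the greatest common divisor of the orders of the elements of $C$, \cite{Ami}. The ring $R$ is a free module of rank $n$ over $F\otimes K[u]$, with $F$ acting on the left and $u$ on the right. So $\CM$ is a finitely generated torsion-free $F\otimes E$-module of rank $r_F$. If $F=\bF$, then $r_F=r$.

\begin{lemma}\label{simple}
Each $M_\xi$ is a simple $R\otimes k$-module with endomorphism ring $k$, and
$$\Hom(M_\xi,M_\eta)=\{m\in M_\eta\,|\,cm=\xi(c)m\ \mbox{for all}\ c\in C\}.$$
If $\xi$ and $\eta$ are contiguous, then $\xi(E)$ is algebraic over $\eta(E)$.
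\end{lemma}

{\it Proof}. The formula is clear. A nonzero $R\otimes E$-submodule of $\CM$ meets $R$ in a left ideal $I\neq0$ with $IC\subseteq I$. The module $R/I$ is finite dimensional over $F$, so $\End_R(R/I)$ is finite dimensional over $K$. Thus $I$ contains a nonzero polynomial in $u$, and the submodule is $\CM$. An endomorphism of $\CM$ sends $1$ to a fraction $bc^{-1}$ that commutes with $u$, and then $b\in C$. So $\CM$ is simple with endomorphism ring $E$, and hence absolutely simple.

Let $0\neq m\in\Hom(M_\xi,M_\eta)$, and let $U$ be the smallest $E$-subspace of $\CM$ with $m\in U\otimes_{E,\eta}k$. It is finite dimensional and stable under left multiplication by each $c\in C$. The scalar $\xi(c)$ is an eigenvalue of this linear map. {\smallbox}

\medskip

Let $F_1$ be the field obtained from $F$ by adjoining an $n$'th root of the leading coefficient of $u$. Multiplying $\der$ by this root, we regard $u$ as a monic element of $F_1[\der]$. Let $\Psi$ be the division ring of pseudo-differential operators $\sum f_q\der^q$, $f_q\in\bF$, whose exponents $q$ are rational, bounded above, and have a common denominator. Put $z:=u^{1/n}=\der+\cdots$.

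The map $\ad z$ does not raise the order, and it acts on leading coefficients by $f\mapsto f'$. By Schur's argument, \cite{Sch}, the centralizer of $u$ in $\Psi$ is the algebraically closed field
$$\KK:=\bigcup_{D\geq1}K((z^{-1/D})),$$
and $\KK$ is the centralizer of each of its elements of nonzero order.

Let $\iota:E\ra\KK$ be the inclusion. Since $M_\iota$ is simple, multiplication identifies it with the set $R\KK\subseteq\Psi$ of finite sums $\sum b_if_i$, $b_i\in R$, $f_i\in\KK$. The coefficients of the elements of $R\KK$ lie in $F_1$.

{\sc Definition}. $G(u)$ is the set of automorphisms $g$ of $\KK$ for which there exists $0\neq a_g\in R\KK$ with
$$fa_g=a_g\,g(f)\quad\mbox{for all }f\in\KK .$$

\begin{lemma}\label{group}
\begin{enumerate}
\item $G(u)$ is a group.
\item The map $g\mapsto g|_E$ is a bijection from $G(u)$ onto the set of generic points $E\ra\KK$ contiguous to $\iota$. The line $a_g\KK$ is the eigenspace of $C$ in $R\KK$ with eigenvalue $g|_C$.
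\item The group $\Gamma:=\Aut(\KK/E)$, acting on $R\KK=\CM\otimes_E\KK$ through the second factor, permutes the lines $a_g\KK$. The resulting action on the set $G(u)$ has finite orbits.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. We have $a_ga_h\in R\KK a_h=Ra_h\KK\subseteq R\KK$. The submodule $Ra_g\KK=R\KK a_g$ is nonzero, so it contains $1$. Hence $a_g^{-1}\in R\KK$.

2. By Lemma \ref{simple}, $\xi$ is contiguous to $\iota$ iff there is $0\neq a\in R\KK$ with $ca=a\xi(c)$ for all $c\in C$. Such an $a$ is unique up to $\KK^*$. The field $a^{-1}\KK a$ is the centralizer of $\xi(u)$, which is an element of $\KK$ of order $n$. So $a^{-1}\KK a=\KK$.

3. An element $\alpha\in\Gamma$ changes the eigenvalue $\xi$ into $\alpha\xi$, and $\xi(E)$ is algebraic over $E$. {\smallbox}

\medskip

Conjugation in $\Psi$ preserves leading terms, and $\ord\,[z,a]\leq\ord\,a$. So each $g\in G(u)$ is a substitution
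$$z\mapsto z+\kappa(g)+(\mbox{terms of negative order}),$$
and $\kappa:G(u)\ra K$ is a homomorphism. Every such substitution is $\exp\delta$ for a unique vector field $\delta=f\frac{d}{dz}$ with $f\in\KK$ and $\ord\,f\leq0$. If $\delta\neq0$, we call $1-\ord\,f\geq1$ its {\em level}. We need two consequences of the formula for the bracket of vector fields.

(a) The level of a nontrivial commutator is at least the sum of the two levels. If the two levels are different, then the commutator is nontrivial.

(b) Two substitutions commute iff their vector fields are proportional over $K$.


\section{Classification of Contiguity Relations}

\begin{proposition}\label{abelian}
The group $G(u)$ is abelian.
\end{proposition}

{\it Proof}. Let $S\subseteq G(u)$ be a finite $\Gamma$-stable set containing $1$, and let $S^N$ be the set of products of $N$ elements of $S$.

{\it Claim: $|S^N|$ is bounded by a polynomial in $N$.}

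The space $U=\sum_{g\in S}a_g\KK$ is $\Gamma$-stable. So it is spanned over $\KK$ by elements of $\CM$, and hence by differential operators $b_1,\ldots,b_m\in R$. Let $B_N$ be the $K$-span of the products of $N$ of the $b_i$. Since $\KK U=U$, we have $B_N\KK=U^N$. This space contains the independent lines $a_g\KK$, $g\in S^N$. Thus $|S^N|\leq\dim_KB_N$.

Choose a positive integer $c$ that bounds the orders of the components of the $b_i$ in the lines $a_g\KK$. Choose $D$ with $g(z)\in K((z^{-1/D}))$ for all $g\in S$; this then holds for all $g\in S^N$. Each $b\in B_N$ is a sum of elements $x_g\in a_g\KK$, $g\in S^N$, of order at most $cN$. Since $[z,x_g]=x_g(g(z)-z)$, the map $\ad z-\kappa(g)$ lowers the order on $a_g\KK$ by at least $1/D$. Put
$$P_N(t):=\prod_{\kappa\in\kappa(S^N)}(t-\kappa)^{cDN+1}.$$
Then $P_N(\ad z)(b)$ has negative order.

If $b\neq0$, its order is an integer between $0$ and $cN$, because $b$ is a differential operator. So its leading coefficient satisfies the linear differential equation $P_N(\der)f=0$. Therefore
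$$\dim_KB_N\leq(cN+1)\deg P_N\leq(cN+1)(cDN+1)(N+1)^{|S|},$$
which proves the claim.

Suppose that $g,h\in G(u)$ do not commute. By (a), the commutators $g_1=(g,h)$ and $g_{i+1}=(g,g_i)$ are nontrivial and have strictly increasing levels. Comparing leading terms, we see that the products $g_1^{e_1}\cdots g_l^{e_l}$, $0\leq e_i<N$, are pairwise distinct. Choose $S$ to contain $g^{\pm1}$ and $h^{\pm1}$. For every $l$ there is then a constant $c_l$ with $|S^{c_lN}|\geq N^l$ for all $N$. This contradicts the claim. {\smallbox}

\begin{proposition}\label{theta}
{\sc (The Variable $\theta$)}
Let $G(u)\neq1$. There exist $\theta\in\KK$ of order $\nu\geq1$ and an integer $d\geq1$ such that $E=K(\theta^d)$ and $C\subseteq K[\theta^d]$, and $G(u)$ consists of the substitutions $\theta\mapsto\theta+\sigma$, where $\sigma$ runs through a subgroup $\Sigma$ of $K$. This subgroup contains $1$ and is stable under multiplication by the $d$'th roots of unity.
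\end{proposition}

{\it Proof}. Fix $1\neq g=\exp\delta\in G(u)$. By Proposition \ref{abelian} and (b), $G(u)\subseteq\exp(K\delta)$.

{\it Step 1: for all primes $p$, the elements $u$ and $g^p(u)$ satisfy a polynomial relation of degree bounded independently of $p$.}

We adapt Schur's multiplier argument from the theory of permutation groups, \cite{Wie}. Let $S$ be the $\Gamma$-orbit of $g$. Write $\sum_{h\in S}a_h\KK=U_0\otimes_E\KK$, where $U_0\subseteq\CM$ is a finite dimensional $E$-bimodule. Consider the left action of $E$ on
$$(U_0\otimes_E\cdots\otimes_EU_0)\otimes_E\KK\qquad(p\mbox{ factors }U_0).$$
It is diagonalizable. The multiplicity of the eigenvalue $h|_E$ is the coefficient of $h$ in the element $(\sum_{h'\in S}h')^p$ of the group ring. These multiplicities are constant on $\Gamma$-orbits.

Since $G(u)$ is abelian, this element is congruent to $\sum_{h\in S}h^p$ modulo $p$. The $h^p$ are distinct, because $G(u)$ is torsion-free. So the orbit of $g^p$ lies in $\{h^p\,|\,h\in S\}$, and $g^p(u)$ has degree at most $n|S|$ over $K(u)$. The same argument for $g^{-1}$ bounds the degree of $u$ over $K(g^p(u))$.

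{\it Step 2: there is $\theta\in\KK$, algebraic over $E$, with $\delta\theta=1$.}

Let $t$ be an indeterminate and $v:=\exp(t\delta)(u)$. The coefficients of this Puiseux series are polynomials in $t$. By Step 1, a fixed finite set of monomials $u^iv^j$ becomes linearly dependent for infinitely many values of $t$. So $P(t,u,v)=0$ for an irreducible polynomial $P(t,\lambda,\mu)$ over $K$.

As $v$ is transcendental over $K(t)$, the polynomial $P$ involves $\lambda$, and $P_\lambda(t,u,v)\neq0$. The derivation $\delta'=\delta-\frac{\der}{\der t}$ annihilates $v$, so $P_\lambda\,\delta(u)=P_t$ at $(t,u,v)$. Thus $\delta(u)\in\KK$ is algebraic over $K(t,u)$, and hence over $K(u)$. It follows that $\delta$ preserves the algebraic closure $\bE$ of $E$ in $\KK$.

The coefficients of the minimal polynomial of $v$ over $\bE(t)$ are annihilated by $\delta'$, and one of them is not in $K$. Write it in lowest terms with a monic denominator. Then $\delta'$ annihilates the numerator and the denominator. One of these has degree $m\geq1$ in $t$, and up to a scalar it is $t^m+\theta_1t^{m-1}+\cdots$. Hence $\delta\theta_1=m$, and we put $\theta:=\theta_1/m$.

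The order $\nu$ of $\theta$ is the level of $\delta$. So $\KK$ is the field of Puiseux series in $\theta^{-1}$, and $\exp(\sigma\delta)$ is the substitution $\theta\mapsto\theta+\sigma$.

{\it Step 3: $E\subseteq K(\theta)$.}

Let $E'\subseteq\KK$ be the Galois closure of $E(\theta)$ over $K(\theta)$. For large $N$, the extensions $E'$ and $g^N(E')$ have no common finite branch point. The affine line is simply connected, so they are linearly disjoint over $K(\theta)$. Thus any $\alpha\in{\rm Gal}(E'/K(\theta))$ extends to an automorphism of $\KK$ that is trivial on $g^N(E')$.

Contiguity is preserved by $K$-automorphisms of $\KK$. So $\alpha\iota$ is contiguous to $\alpha g^N\iota=g^N\iota$, and hence to $\iota$. By Lemma \ref{group}, $\alpha|_E=\exp(\sigma\delta)|_E$ for some $\sigma\in K$. Since $\alpha(u)$ and $u$ have the same minimal polynomial over $K(\theta)$, this polynomial is invariant under $\theta\mapsto\theta+\sigma$. Its coefficients are not all scalars, so $\sigma=0$. Thus $\alpha$ is trivial on $E$.

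{\it Step 4: after adding a scalar to $\theta$, we have $E=K(\theta^d)$.}

Write $u=p(\theta)$, where $p$ is a rational function. Let $\alpha\in\Gamma$, and write $\alpha(\theta)=f(\theta)$ as a Puiseux series. For each $N\in\Z$ the point $\alpha g^N\iota$ is contiguous to $\iota$. Hence
$$p(f(\theta)+N)=p(\theta+\sigma_N)$$
for some $\sigma_N\in K$, where $\sigma_0=0$ and $\sigma_1\neq0$.

The series $f$ has positive order, since otherwise $p$ would have infinitely many poles. The case $N=0$ now gives $f=\zeta\theta+\cdots$ for a root of unity $\zeta$. The equation $p(y)=p(\theta+\sigma_1)$ has only one solution $y$ with leading term $\zeta\theta$. So $f(\theta)+1=f(\theta+\sigma_1)$. Thus $df/d\theta$ is invariant under a nonzero shift, and $f$ is a linear polynomial.

We have shown that $K(\theta)/E$ is a Galois extension whose group consists of affine maps. A finite group of affine maps is cyclic and has a fixed point. This completes Step 4.

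Now $r_F=d\nu$. By (\ref{degE}), the degree of $u$ as a rational function of $\theta^d$ equals the order of its pole at infinity. So $u\in K[\theta^d]$. Since $C$ is integral over $K[u]$, also $C\subseteq K[\theta^d]$. Finally, if $\alpha(\theta)=\zeta\theta$, then $\alpha\exp(\sigma\delta)$ sends $\theta^d$ to $(\theta+\zeta^{-1}\sigma)^d$. So $\zeta^{-1}\Sigma\subseteq\Sigma$. {\smallbox}

\medskip

The next result is related to the theorem of Sch\"afke and Singer on consistent systems of difference and differential equations, \cite{SS}, and uses the same idea of removing singularities. Our operators commute only up to scalar functions, so we give a full proof.

\begin{proposition}\label{cyclic}
Let $F=\bF$, $r\geq2$ and $G(u)\neq1$. Then $G(u)$ is cyclic and $N(u)=C(u)$.
\end{proposition}

{\it Proof}. We keep the notation of Proposition \ref{theta}. Suppose that $\Sigma$ is not cyclic (case I) or that $N(u)\neq C(u)$ (case II). We shall deduce that $r=1$.

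Put $\CM':=\CM\otimes_EK(\theta)=R\,K(\theta)\subseteq\Psi$. This is a simple $R\otimes K(\theta)$-module. The exponents of its elements have a common denominator $D$. For $\sigma\in\Sigma$, the corresponding eigenvalue of $C$ takes values in $K(\theta)$, so we may choose its eigenvector $a_\sigma$ in $\CM'$. The map $T_\sigma(m):=ma_\sigma$ is an $R$-linear bijection of $\CM'$ with
$$T_\sigma(mf(\theta))=T_\sigma(m)f(\theta+\sigma).$$
Put $T:=T_1$ and $a:=a_1$. The elements $aa_\sigma$ and $a_\sigma a$ lie in the same eigenspace. Hence
\begin{equation}\label{TT}
T_\sigma T=\varphi_\sigma\,TT_\sigma,\qquad\varphi_\sigma\in K(\theta)^*,
\end{equation}
where elements of $K(\theta)$ act on $\CM'$ by right multiplication.

In case II there is $w_0\in\CM$ with $[u,w_0]=1$. For $f\in K(\theta)$, the element $[f,w_0]$ commutes with $u$, and so it equals $df/du$. Then $w:=w_0\frac{du}{d\theta}\in\CM'$ satisfies $[\theta,w]=1$. The map $\nabla(m):=mw$ is an $R$-linear connection on $\CM'$ over $K(\theta)$. Since $a^{-1}wa-w$ commutes with $\theta$,
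\begin{equation}\label{Tn}
T\nabla=(\nabla+\varphi)T,\qquad\varphi\in K(\theta).
\end{equation}

{\it Step 1: behaviour at infinity.} For $\zeta^d=1$, let $m\mapsto m^\zeta$ be the $R$-linear bijection of $\CM'$ induced by $\theta\mapsto\zeta\theta$. Put $\ord_\zeta(m):=\ord(m^\zeta)$. Checking on the elements $bf(\theta)$, $b\in R$, one finds that $(ma_\sigma)^\zeta=m^\zeta a_\sigma^\zeta$ and $(mw)^\zeta=m^\zeta w^\zeta$. So $T_\sigma$ shifts $\ord_\zeta$ by the constant
$$s_\zeta(\sigma):=\ord(a_\sigma^\zeta)\in D^{-1}\Z .$$
We claim that $s_\zeta(1)$ does not depend on $\zeta$.

The completion of $\CM'$ with respect to $\ord_\zeta$ is a vector space over $F((\theta^{-1}))$ of finite dimension $e$, independent of $\zeta$. The maps $T_\sigma$ and $\nabla$ extend to it. Choose a basis, and let $\Delta_\sigma(\theta)$ be the determinant of $T_\sigma$. Its degree in $\theta$ is $e\,s_\zeta(\sigma)/\nu$.

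In case I, (\ref{TT}) gives
$$\varphi_\sigma^e=\frac{\Delta_1(\theta+\sigma)}{\Delta_1(\theta)}\cdot\frac{\Delta_\sigma(\theta)}{\Delta_\sigma(\theta+1)}
=1+\frac e\nu\big(\sigma s_\zeta(1)-s_\zeta(\sigma)\big)\theta^{-1}+\cdots .$$
The left side does not depend on $\zeta$. Hence $\sigma(s_\zeta(1)-s_1(1))\in D^{-1}\Z$ for all $\sigma\in\Sigma$. As $\Sigma$ is not cyclic, $s_\zeta(1)=s_1(1)$.

In case II, let $\rho$ be the trace of the matrix of $\nabla$. Then (\ref{Tn}) gives
$$e\varphi=\rho(\theta+1)-\rho(\theta)-\Delta_1^{-1}\frac{d\Delta_1}{d\theta}.$$
The coefficient of $\theta^{-1}$ on the right is $-e\,s_\zeta(1)/\nu$. The claim follows again.

{\it Step 2: behaviour at finite points.} For $x\in K$, let $\CO_x$ be the local ring of $K[\theta]$ at $x$, and put $\Lambda_x:=R\,\CO_x$. The module $T_\sigma\Lambda_x$ lies between two multiples of $\Lambda_{x-\sigma}$ by elements of $K(\theta)^*$. It equals $\Lambda_{x-\sigma}$ for all but finitely many $x$.

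Call a coset $x+\Z$ {\em singular} if, for large $N$, the module $T^{2N}\Lambda_{x+N}$ is not of the form $\Lambda_{x-N}f$ with $f\in K(\theta)^*$. Only finitely many cosets are singular. We claim that none is.

By (\ref{TT}), the set of singular cosets is stable under translation by $\Sigma$. In case I the group $\Sigma/\Z$ is infinite, so this set is empty.

In case II, all but finitely many $\Lambda_y$ are $\nabla$-stable. Let $N$ be large and $y=x-N$. Choose the multiple $\Lambda$ of $T^{2N}\Lambda_{x+N}$ that lies in $\Lambda_y$ but not in $\Lambda_y(\theta-y)$. By (\ref{Tn}), $\Lambda$ is stable under $\nabla+f$ for some $f\in K(\theta)$. Applying $\nabla+f$ to an element of $\Lambda$ outside $\Lambda_y(\theta-y)$, we get $f\in\CO_y$. So $\nabla$ acts on $\Lambda_y/\Lambda$. On this module $\theta-y$ is nilpotent and $[\nabla,\theta-y]=1$. Hence $\Lambda=\Lambda_y$.

{\it Step 3: an invariant lattice.} Replace $a$ by $af$, where $f\in K(\theta)^*$ has a suitable total order on each coset. By Step 2, we can arrange that $T^{2N}\Lambda_{x+N}=\Lambda_{x-N}$ for each $x$ and all large $N$. This changes all the $s_\zeta(1)$ by the same amount, so they still have a common value $s$.

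Put $\Lambda'_x:=T^N\Lambda_{x+N}$ for large $N$, and $\Lambda':=\bigcap_x\Lambda'_x$. Then $T\Lambda'=\Lambda'$, and $\Lambda'_x=\Lambda_x$ for all but finitely many $x$. So, for some nonzero $q\in K[\theta]$ and $c\in C$,
$$RK[\theta]q\ \subseteq\ \Lambda'\ \subseteq\ RK[\theta]q^{-1}\ \subseteq\ \sum_{i=0}^{d-1}Rc^{-1}\theta^i .$$
Put $\|m\|:=\max_\zeta\ord_\zeta(m)$. If $m=\sum_{i<d}m_i\theta^i$ with $m_i\in\CM$, then $\|m\|=\max_i\ord(m_i\theta^i)$. Thus $\|\cdot\|$ is bounded below on $\Lambda'\backslash\{0\}$, and each left $F$-space $\{m\in\Lambda'\,|\,\|m\|\leq l\}$ is finite dimensional.

Since $\|Tm\|=\|m\|+s$ and $T\Lambda'=\Lambda'$, we get $s=0$. The field $F$ is algebraically closed, so $T$ has an eigenvector: $ba=fb$ for some $0\neq b\in\CM'$ and $f\in F^*$.

Put $\theta':=b\theta b^{-1}$. From $[\theta,a]=a$ we obtain $[\theta',f]=f$. So $f\not\in K$, and $\theta'-(f/f')\der$ commutes with $f$. The centralizer of $f$ in $\Psi$ is $F$. Hence $\theta'$ is a differential operator of order one. The equality $\theta'b=b\theta$ now shows that the $F\otimes K(\theta)$-module generated by $b$ is stable under $\der$. By simplicity it is $\CM'$, so $r=1$. {\smallbox}

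\medskip

{\it Proof of Theorem \ref{Main1}}. By Lemma \ref{simple}, contiguous points $\xi$, $\eta$ take values in an algebraic closure of $\eta(E)$. The spaces $\Hom(M_\xi,M_\eta)$ commute with extension of $k$. So it suffices to describe the points $E\ra\KK$ contiguous to $\iota$. If $G(u)=1$, then we are in case 1 or case 4.

Let $G(u)\neq1$. We claim that $\Sigma$ is cyclic and that $N(u)=C(u)$. If $r\geq2$, this follows from Proposition \ref{cyclic}, since $G(u)$ is a subgroup of the corresponding group over $\bF$.

Let $r=1$ and let $F$ be finite over $K(X)$. Proposition \ref{theta} over $\bF$ gives $d\nu=1$, so $\nu=1$ and $\theta=\beta z+\cdots$ with $\beta\in K^*$. The leading coefficient $f_\sigma\in F_1$ of $a_\sigma$ satisfies $\beta f_\sigma'=\sigma f_\sigma$. Hence $df_\sigma/f_\sigma=\sigma\,df_1/f_1$. Taking residues at a zero of $f_1$, we see that $\Sigma$ is cyclic.

Suppose in this case that $N(u)\neq C(u)$. Then $[\theta,w]=1$ for some $w\in R\KK$. After subtracting an element of $\KK$, we may assume that $w$ has order $0$. Its leading coefficient $y$ satisfies $\beta y'=1$. So $dy=df_1/f_1$, which is impossible because an exact form has no residues. The claim is proved.

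Rescale $\theta$ so that $\Sigma=\Z$. This group is stable under the $d$'th roots of unity, so $d\leq2$. By Lemma \ref{group}, $d=1$ gives case 2 and $d=2$ gives case 3. These two cases exclude each other, since $\Gamma$ acts trivially on $G(u)$ in the first and nontrivially in the second. {\smallbox}


\section{Algebraic Independence of Eigenfunctions}

In this section $F$ and $k$ are algebraically closed and $r\geq2$. By a {\em differential module} we mean an $R\otimes k$-module that is finitely presented over $F\otimes k$. The domain $F\otimes k$ has no nonzero proper $\der$-ideals. Hence differential modules are projective over it, and extension of scalars to its field of fractions $kF$ is fully faithful and induces a bijection on submodules, see \cite{And}. Galois groups are taken over $kF$. We refer to \cite{PS} for differential Galois theory.

We use two results from \cite{Katz}. Let $\gs\subseteq\mathfrak{gl}_r$ be an irreducible semi-simple Lie algebra.

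(K1) (Theorem 1.0.) Suppose that $\gs$ is normalized by a diagonal group with characters $\chi_1,\ldots,\chi_r$. Then $\gs$ contains every traceless matrix ${\rm diag}(t_1,\ldots,t_r)$ such that $t_i-t_j=t_l-t_m$ whenever $\chi_i/\chi_j=\chi_l/\chi_m$.

(K2) (Theorem 1.2.) If $\gs$ contains ${\rm diag}(1,0,\ldots,0,-1)$, then $\gs$ is $\mathfrak{sl}_r$, $\mathfrak{sp}_r$ or $\mathfrak{so}_r$ in its standard representation.

\begin{lemma}\label{Galois}
\begin{enumerate}
\item The Galois group of every differential module is connected.
\item The determinant of $\CM$ over $F\otimes E$ is obtained by extension of scalars from a rank one module over $F$.
\item The algebra $\gs(u)$ is $\mathfrak{sl}_r$ or, for even $r\geq4$, one of $\mathfrak{sp}_r$ and $\mathfrak{so}_r$. It acts in its standard representation.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $B$ be a finite Galois extension of $kF$ inside the Picard--Vessiot field. It is a subquotient of a tensor construction, so it comes from a differential module $B_0$. By full faithfulness, $B_0$ is an $F\otimes k$-algebra with a perfect trace form. So it is finite \'etale. The K\"unneth formula for fundamental groups in characteristic zero (\cite{SGA}, XIII, 4.6) shows, on passing to the limit, that ${\rm Spec}\,(F\otimes k)$ is simply connected. Thus $B=kF$.

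For the other statements we need the formal structure of $\CM$ at infinity. The completion of $E$ in $\KK$ is $K((z^{-r}))$. Write each element of $\CM$ as $\sum f_jz^j$ with $f_j\in F$ on the left, and regard it as a commutative Laurent series. This gives an $F\otimes E$-linear map $\pi:\CM\ra F((z^{-1}))$ with
$$\pi(\der m)=\pi(m)'+y(z)\pi(m),\qquad y(z):=\pi(\der)=z+\cdots ,$$
where the derivative acts on the coefficients.

Substituting $\zeta z$ for $z$, where $\zeta^r=1$, we obtain nonzero maps from $\CM$ to $r$ modules of rank one. A logarithmic derivative contains no positive powers of $z$, so these modules are pairwise non-isomorphic. Therefore
\begin{equation}\label{formal}
\CM\otimes_{F\otimes E}F((z^{-1}))\simeq\bigoplus_{\zeta^r=1}\big(F((z^{-1})),\ \der+y(\zeta z)\big).
\end{equation}

2. Let $Z$ be the smooth projective curve with function field $E$. By (\ref{degE}), $u$ has a single pole $\infty$ on $Z$. The $R$-submodule of $\CM$ generated by $\CO(Z\backslash\infty)$ is a $\der$-stable vector bundle on $Z_F\backslash\infty$. Since $r\geq2$, the sum $\sum_\zeta y(\zeta z)$ has no pole. By (\ref{formal}), the determinant of this bundle extends to a line bundle $\CL$ on $Z_F$ to which $\der$ lifts.

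The class of $\CL$ in ${\rm Pic}_Z(F)$ is then fixed by the infinitesimal automorphism $1+\e\der$, $\e^2=0$. So its coordinates are constants, and $\CL$ comes from a line bundle on $Z$. The given lift of $\der$ differs from the obvious one by a global function on $Z_F$, that is, by an element of $F$.

3. Galois groups commute with extension of the algebraically closed field of constants. So we may take $k=\KK$ and $\xi=\iota$. By Lemma \ref{simple} and statement 1, the group is connected and irreducible. Hence $\gs(u)$ is semi-simple and irreducible.

The field of Puiseux series over $F$ has constants $\KK$. By (\ref{formal}), the Galois group over this field is a diagonal subgroup with characters $\chi_\zeta$. A relation $\prod\chi_\zeta^{m_\zeta}=1$ implies $\sum m_\zeta\zeta=0$.

If roots of unity satisfy $\zeta_1+\zeta_2=\zeta_3+\zeta_4$, then either the two pairs coincide or both sums vanish. For odd $r$, (K1) therefore shows that $\gs(u)$ contains all traceless diagonal matrices. For even $r$, it contains the diagonal matrix whose only nonzero entries are $t_1=1$ and $t_{-1}=-1$. Now apply (K2). For odd $r$ the rank of $\gs(u)$ is $r-1$, which leaves only $\mathfrak{sl}_r$. {\smallbox}

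\begin{lemma}\label{weights}
Let $S$ be a connected semi-simple group and let $\gh$ be an ideal of its Lie algebra. Let $V_1,\ldots,V_s$ be irreducible $S$-modules whose highest weights are linearly independent on a Cartan subalgebra of $\gh$. Let $0\neq v_i\in V_i$ and $0\neq\ell_i\in V_i^*$. Then, for some $g\in S$, the linear forms $A\mapsto\ell_i(Agv_i)$ on $\gh$ are linearly independent.
\end{lemma}

{\it Proof}. The tuples for which the statement fails form a closed $S\times S$-stable subset of $\prod\mathbb{P}(V_i^*)\times\prod\mathbb{P}(V_i)$. Suppose that it is not empty. By Borel's fixed point theorem it contains a point fixed by $B^-\times B$, where $B^-$ and $B$ are opposite Borel subgroups. At this point the $v_i$ are highest weight vectors and $\ell_i(v_i)\neq0$. For $g=1$ the forms restrict to nonzero multiples of the highest weights, a contradiction. {\smallbox}

\medskip

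{\it Proof of Theorem \ref{Main2}}. Passing to the algebraic closure of $\Omega$, we may assume that $k$ is algebraically closed. Fix $N\geq0$, and put
$$k_N:=k[\e]/(\e^{N+1}),\qquad J_i:=\CM\otimes_{E,\tilde\xi_i}k_N .$$
We may enlarge $\Omega$, without new constants, so that it contains a Picard--Vessiot field of $\bigoplus J_i$.

Let $W_i$ be the space of $R\otimes k_N$-homomorphisms $J_i\ra\Omega\otimes k_N$. It is a free $k_N$-module of rank $r$, and $V_i:=W_i/\e W_i$ is the solution space of $M_{\xi_i}$. The given eigenfunction defines an element $w_i\in W_i$ with nonzero image $v_i\in V_i$. Let $\ell_i$ denote evaluation at $1$, so that $\ell_i(w_i)=\sum_{j\leq N}\psi_{ij}\e^j$.

The Galois group $G_N$ of $\bigoplus J_i$ is connected and acts $k_N$-linearly on the $W_i$. The group $G_0$ is reductive. Let $\gs$ be its derived Lie algebra and let $\rho_i$ be the representation of $\gs$ on $V_i$. Then $\gs_i:=\rho_i(\gs)\simeq\gs(u)$.

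{\it Step 1: if $\gs(u)\neq\mathfrak{so}_4$, the highest weights of the $V_i$ are linearly independent.}

By Lemma \ref{Galois}.(3), $\gs_i$ is simple and the highest weight of $V_i$ is a fundamental weight of $\gs$. Suppose that $V_i\simeq V_j$ as $\gs$-modules. Then $V_j\simeq V_i\otimes\chi$ for a character $\chi$ of $G_0$. By Lemma \ref{Galois}.(2), $\chi^r=1$. As $G_0$ is connected, $\chi=1$. So $M_{\xi_i}\simeq M_{\xi_j}$, and $i=j$. Thus the highest weights are distinct fundamental weights.

\medskip

For $j\leq N$, let $\ga_j\subseteq\bigoplus\End(V_i)$ consist of the $A$ for which ${\rm Lie}\,G_N$ contains an element congruent to $\e^jA$ modulo $\e^{j+1}$. This space does not depend on $N$, since $G_N\ra G_j$ is surjective. We have $\gs\subseteq\ga_0$ and $[\ga_j,\ga_l]\subseteq\ga_{j+l}$.

{\it Step 2: if $u$ is not of nilpotent type, the $i$'th projection of $\ga_1$ is a nonzero ideal of $\gs_i$.}

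Take $N=1$. If the projection is zero, then $G_1$ acts on $W_i$ through the reductive group $G_0$. So the sequence $0\ra M_{\xi_i}\ra J_i\ra M_{\xi_i}\ra0$ splits. This gives an element $1+\e m$ of $J_i$ annihilated by $u-\xi_i(u)$, that is, $(u-\xi_i(u))m=-1$ in $M_{\xi_i}$. The operator $u-\xi_i(u)$ on $\CM\otimes_Ek$ is $\ad u\otimes1$. Hence $[u,bc^{-1}]=-1$ for some $bc^{-1}\in\CM$. Then $b\in N(u)\backslash C(u)$, a contradiction.

Let $A$ belong to the projection. By Lemma \ref{Galois}.(2), the determinants of the elements of $G_1$ on $W_i$ lie in $k^*$. So $A$ is traceless. The submodule of $M_{\xi_i}^*\otimes M_{\xi_i}$ that corresponds to $\gs_i$ is defined over $\bE$, and $\tilde\xi_i$ extends to $\bE$. By base change, $\gs_i$ lifts to a $G_1$-stable direct summand of the $k_1$-module $\End_{k_1}(W_i)$. Therefore $[A,\gs_i]\subseteq\gs_i$. All derivations of $\gs_i$ are inner and $V_i$ is irreducible, so $A\in\gs_i$. The projection is an ideal because $[\gs,\ga_1]\subseteq\ga_1$.

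{\it Step 3: if $u$ is not of nilpotent type, there are an ideal $\gh$ of $\gs$ as in Lemma \ref{weights} and scalars $\kappa_i\in k^*$ such that}
\begin{equation}\label{aj}
(\kappa_1^j\rho_1(A),\ldots,\kappa_s^j\rho_s(A))\in\ga_j\quad\mbox{for all }A\in\gh,\ j\geq0 .
\end{equation}

Since $[\gh,\gh]=\gh$, it suffices to treat $j=1$. If $s=1$, take $\gh=\ga_1$ and $\kappa_1=1$.

If $s>1$, take $\gh=\gs$. Let $\gc$ be a simple ideal of $\gs$ and $I:=\{i\,|\,\rho_i(\gc)\neq0\}$. The $\gc$-isotypic component of the $\gs$-module $\ga_1\subseteq\bigoplus\gs_i$ is $\gc\otimes U$ for a subspace $U\subseteq k^I$. By Step 2, $U$ lies in no coordinate hyperplane. So it contains a vector $(\kappa_i)_{i\in I}$ with no zero coordinate. Doing this for each $\gc$ gives (\ref{aj}).

{\it Step 4: proof of statements 1 and 2.}

For statement 1, take $N=0$ and $\gh=\gs$. For statement 2, let $N$ be arbitrary and take $\gh$ from Step 3. Extend scalars to the algebraic closure $\overline\Omega$, and consider the morphism
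$$\Phi:G_N\ra(\overline\Omega\otimes k_N)^s,\qquad g\mapsto(\ell_i(gw_i))_i .$$
A polynomial relation over $kF$ among the $\psi_{ij}$, $j\leq N$, is preserved by the Galois group. So it holds on the image of $\Phi$. It suffices to show that $\Phi$ is dominant.

The differential of $\Phi$ at $g$ is $A\mapsto(\ell_i(Agw_i))_i$. Filter both sides by the powers of $\e$. In degree $j$ we obtain the map
$$\ga_j\otimes\overline\Omega\ra\overline\Omega^{\,s},\qquad A\mapsto(\ell_i(Ag_0v_i))_i ,$$
where $g_0$ is the image of $g$ in $G_0$. Choose $g_0$ by Lemma \ref{weights}. By (\ref{aj}), all these maps are surjective. So the differential is surjective, and $\Phi$ is dominant.

{\it Step 5: proof of statement 3.}

The images of all homomorphisms $M_\xi\ra\Omega$ span a $kF$-space of dimension at most $r^2$. This space depends only on the isomorphism class of $M_\xi$, which proves the second assertion.

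If $[u,w_0]=1$ with $w_0\in\CM$, then $\nabla(m)=mw_0$ is an $R$-linear connection on $\CM$ for $d/du$. The Taylor map $m\mapsto\sum_j\nabla^j(m)\otimes\e^j/j!$ gives an isomorphism $\CM\otimes_{E,\tilde\xi}k_N\simeq M_\xi\otimes_kk_N$. Hence all coefficients of an eigenfunction at $\xi$ lie in the space above. {\smallbox}


\section{The Weyl Algebra and Dixmier's Problems 3 and 6}

Let $u\in A_1\backslash K$. Applying an automorphism, we may assume that $u\not\in K[X]$. Take $F=K(X)$ and $\der=Y$, so that $A_1\subseteq R$. Theorem \ref{Main1} applies to $u$ whatever its rank.

\begin{lemma}\label{poles}
Let $b\in R$ and $\rho\in K$ satisfy $[u,b]-\rho b\in A_1$. Then $q(u)b\in A_1$ for some nonzero polynomial $q$.
\end{lemma}

{\it Proof}. The $A_1$-bimodule $R/A_1$ is the direct sum, over $\alpha\in K$, of the simple bimodules generated by $(X-\alpha)^{-1}$. These are isomorphic to
$$\big(A_1/A_1(X-\alpha)\big)\otimes_K\big(A_1/(X-\alpha)A_1\big).$$
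Write a component of $b$ as $\sum p_i\otimes q_i$ with the $q_i$ linearly independent. Then $\sum up_i\otimes q_i=\sum p_i\otimes q_i(u+\rho)$. So the span of the $p_i$ is $u$-stable, and a nonzero polynomial in $u$ annihilates it. {\smallbox}

\medskip

In particular, $E$ is the field of fractions of $C(u,A_1)$.

\begin{theorem}\label{Weyl}
{\sc (Refinement of the Dixmier Partition)}
\begin{enumerate}
\item For each generic point $\xi$, the $A_1\otimes k$-module $S_\xi:=A_1\otimes_{C(u,A_1),\xi}k$ is simple. Moreover, $S_\xi\simeq S_\eta$ iff $\xi$ and $\eta$ are contiguous.
\item $u\in\D_1\cup\D_2$ iff $u$ is of nilpotent type in $R$, iff it is of nilpotent type in $\bF[Y]$.
\item $u\in\D_3\cup\D_4$ iff $u$ is of linear type and $u=\rho\theta+\rho'$ with $\rho,\rho'\in K$. In this case the set of eigenvalues of $\ad u$ on $A_1$ is $\Z\rho$.
\item $\D_5$ is the disjoint union of three non-empty $\Aut_K(A_1)$-stable sets: the elements of linear type with $\deg_\theta u\geq2$, the elements of quadratic type, and the elements of free type.
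\end{enumerate}
\end{theorem}

{\it Proof}. 1. A proper factor module of $A_1$ has a finite dimensional endomorphism ring, \cite{MR}. So the proof of Lemma \ref{simple} applies to $S_\xi$. The localization of $S_\xi$ at $K[X]\backslash\{0\}$ is $M_\xi$. Hence $S_\xi$ is the $A_1\otimes k$-socle of $M_\xi$.

2. Let $b\in\bF[Y]$ be such that $[u,b]$ is nonzero and commutes with $u$. Multiplying $b$ by an element of the centralizer, we may assume that $0\neq[u,b]\in K[u]$. Average the Galois conjugates of $b$ and apply Lemma \ref{poles}. This gives an element of $N(u,A_1)\backslash C(u,A_1)$. The converse implications are clear.

3. Let $[u,b]=\rho_1b$ with $0\neq b\in A_1$ and $\rho_1\neq0$. Then $b^{-1}ub=u+\rho_1$, so $b$ defines a nontrivial element of $G(u)$. Writing $u=p(\theta)$, we get $p(\theta+m)=p(\theta)+\rho_1$ for some $m\in\Z$. So $p$ is linear and $\rho_1=m\rho$.

Conversely, let $u=\rho\theta+\rho'$. For each $m\in\Z$, the map $\ad u$ has the eigenvector $a_m\in\CM$ with eigenvalue $m\rho$. Clear its denominator and apply Lemma \ref{poles}.

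4. The decomposition follows from Theorem \ref{Main1} and statements 2 and 3. Stability under automorphisms follows from statement 1.

The element $(YX)^2$ lies in the first set. The Bessel operator $(XY)^2+X^2$ has $E=K(u)$, since Bessel's equation is irreducible for transcendental $\nu$. The recurrence for Bessel functions makes the eigenvalues $\nu^2$ and $(\nu+1)^2$ contiguous, so this operator lies in the second set. The third set contains the operators of Corollary \ref{osc} below. {\smallbox}

\medskip

Statement 3 is the answer to Dixmier's Problem 3. Statements 3 and 4 show that $f(u)\in\D_5$ whenever $u$ is of semi-simple type and $\deg f\geq2$, which is the answer to Problem 6. Both answers were first obtained in \cite{Jos}.

By statement 2 and Theorem \ref{Main2} over $\bF$, an element of $A_1$ of rank at least two lies in $\D_1\cup\D_2$ iff its eigenfunctions are differentially algebraic in the eigenvalue. We finish with an example from the other end of the partition.

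\begin{corollary}\label{osc}
{\sc (Anharmonic Oscillators)}
Let $V\in\mathbb{C}[x]$ have degree $m\geq3$. Let $\psi(x,\lambda)\not\equiv0$ be a holomorphic solution of $\der_x^2\psi=(V+\lambda)\psi$ on a bidisc. Let $\mu_1(t),\ldots,\mu_s(t)$ be distinct non-constant holomorphic germs with values in the $\lambda$-disc. Then the functions
$$(\der_\lambda^j\psi)(x,\mu_i(t)),\qquad1\leq i\leq s,\ \ j\geq0,$$
are algebraically independent over the field generated by $x$ and all meromorphic germs in $t$.
\end{corollary}

{\it Proof}. By Theorem \ref{Main2}, it suffices to show that, over $\bF$, the element $u=Y^2-V(X)$ has centralizer $K[u]$ and is of free type.

The elements of $\KK$ have polynomial coefficients, so this centralizer lies in $A_1$. Give $X$ and $Y$ the weights $2$ and $m$. The leading form $Y^2-cX^m$ of $u$ is square-free. So the leading form of any element commuting with $u$ is a scalar multiple of one of its powers. By induction on the weight, $C=K[u]$ and $r=2$.

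By Dixmier's leading form criterion (\cite{Dix}, Proposition 7.4), $u\in\D_5$. So $u$ is not of nilpotent type over $\bF$, by Theorem \ref{Weyl}.(2).

Suppose that $u$ is of linear type over $\bF$. Then $\ad u$ has a nonzero eigenvalue on $\bF[Y]$. Its eigenvectors of least order span a Galois-stable line over $K$. A power of such a vector lies in $R$, and Lemma \ref{poles} contradicts $u\in\D_5$.

Suppose that $u$ is of quadratic type over $\bF$. Then $\theta$ has order one, and the leading coefficient $f$ of $a_1$ satisfies $f'/f\in K^*$. No algebraic function does so. {\smallbox}


\end{document}
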